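\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\spu}{\mathfrak{su}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ps}{Proposition}[section]
\theoremstyle{definition}
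\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\title{A direct proof of the structure theorem for homogeneous
Sasaki and Vaisman manifolds of unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseevsky, Hasegawa and Kamishima described the simply connected homogeneous
Sasaki and Vaisman manifolds of unimodular Lie groups by means of the structure
theory of homogeneous K\"ahler manifolds. We derive their structure theorem, and
their classification in the case of Lie groups, from the Levi decomposition and
Stokes' formula for invariant forms. The K\"ahler base is a homogeneous space of
a group $\C^k\rtimes L$ with $L$ semisimple. Their further assertion that it
splits isometrically is false. We give a counterexample and prove that it always
splits holomorphically.
\end{abstract}

\section*{Introduction}

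A Hermitian manifold $(M,g,J)$ with fundamental form $\Omega=g(J\cdot,\cdot)$ is
a {\em Vaisman manifold} if $d\Omega=\theta\wedge\Omega$ for a nonzero parallel
$1$-form $\theta$, the {\em Lee form}. We always scale $g$ so that $|\theta|=1$.
A {\em Sasaki manifold} $M_1$ carries a contact form $\psi$ and an integrable
CR-structure $J$ on $\D=\ker\psi$, such that $g_1=\psi^2+d\psi(\cdot,J\cdot)$ is
a Riemannian metric for which the Reeb field $\eta$ is Killing. The product
$\R\times M_1$ then has a {\em canonical Vaisman structure}
$$g=dt^2+g_1,\qquad J\eta=\partial_t,\qquad \Omega=d\psi-dt\wedge\psi .$$
We assume $\dim M\ge4$ and $\dim M_1\ge3$. We call $M_1$ a {\em quantization} of
a K\"ahler manifold $(M_2,\omega)$ if the Reeb flow makes it a principal $\R$- or
$S^1$-bundle over $M_2$, the transverse K\"ahler structure being that of $M_2$;
in particular $d\psi=\omega$.

Such a manifold is {\em homogeneous of a unimodular Lie group} if a connected
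Lie group $G$ with $\tr\ad X=0$ for all $X\in\g$ acts on it by automorphisms,
transitively and with discrete kernel. A homogeneous K\"ahler manifold is of
{\em reductive type} if it can be written as
$$M_2=(V\rtimes L)/U,\qquad U\subset L,$$
where $V$ is a vector group, $L$ is semisimple, and the orbits of $V$ and $L$
through the base point are complex submanifolds. This is the decomposition by
which the term is defined in \cite[Proposition 4.2]{AHK}.

\medskip

Our aim is a short proof of the two main results of Alekseevsky, Hasegawa and
Kamishima \cite{AHK}. We keep their numbering. Modifications are recalled in
Section 1, and $N$ denotes a Heisenberg group.

\medskip\noindent
{\bf Theorem 2.1.} {\em Up to modification, the simply connected unimodular
Sasaki Lie groups are $N$, $SU(2)$ and $\widetilde{SL}(2,\R)$, and the simply
connected unimodular Vaisman Lie groups are their products with $\R$.}

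\medskip\noindent
{\bf Theorem 4.1.} {\em Let $M$ be a simply connected homogeneous Vaisman
manifold of a unimodular Lie group. Then $M$ is holomorphically isometric to
$\R\times M_1$ with its canonical structure, where $M_1$ is a simply connected
homogeneous Sasaki manifold of a unimodular Lie group. Every such $M_1$ is a
quantization of a simply connected homogeneous K\"ahler manifold $M_2$ of
reductive type, and $M\to M_2$ is a holomorphic principal bundle with fiber $\C$
or $\C^*$.}

\medskip

One point of the original statement needs correction. In \cite{AHK}, $M_2$ is
also said to be homogeneous under a reductive Lie group, and to be the K\"ahler
product of $V=\C^k$ and $L/U$. With the usual meaning of ``reductive group''
both assertions are false, as Section 3 shows. The argument given there treats
the action of $L$ on $V$ as unitary, whereas it is only symplectic. Theorem 4.2
below shows that the product decomposition always holds holomorphically, and
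determines when it is isometric. Our example is contractible, so the same
caution applies to the product in \cite[Theorem 1(1)]{BK}.

\medskip

The proofs in \cite{AHK} rest on the solution of the Gindikin--Vinberg conjecture
by Dorfmeister and Nakajima \cite{DN}, and on theorems of Hano \cite{Ha} and
Nakajima \cite{Na}. Baues and Kamishima \cite{BK} also use \cite{DN} for the
contractible case. Cort\'es and Hasegawa \cite{CH} start from Theorem 2.1 and
list all the modifications. Garrone \cite{Ga} recently gave an elementary proof
of the centerless Sasaki case of Theorem 2.1, in the wider setting of contact Lie
algebras. None of these results is assumed here.

The idea is as follows. By unimodularity, adding the differential of an invariant
$1$-form to the K\"ahler form $\omega$ cannot make it degenerate. A suitable
choice of the $1$-form shows that $\omega$ is nondegenerate, modulo isotropy, on
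every semisimple subalgebra normalized by the isotropy. We apply this twice: to
a Levi subalgebra of $\g$, and to a Levi subalgebra of the algebra that defines
the complex structure. It follows that the orbits of the radical are complex.
They are flat because their Ricci form has an invariant primitive.

The Stokes identity in Lemma 1.1 is classical. It is used in the same form by
Cao and Chen \cite{CC}, and in the solvable case of Theorem 2.1 we follow Garrone
\cite{Ga} in deducing from it that $\eta\in[\g,\g]$. The flatness in Lemma 2.1 is
due to Hano \cite{Ha}; we reprove it by a curvature computation of Milnor
\cite{Mi}. Related decompositions of unimodular groups occur in the work of Anh
\cite{An} on discrete series and of Lisiecki \cite{Li} on coherent states. The
simplification offered here lies in Lemma 1.2 and Proposition 4.1, which replace
the structure theory of homogeneous K\"ahler manifolds.

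\medskip

Section 1 fixes the notation and contains the key lemma. Section 2 treats Lie
algebras and proves Theorem 2.1. Section 3 presents the counterexample, and
Section 4 proves Theorems 4.1 and 4.2.

\section{Preliminaries}

Forms on a Lie algebra are regarded as left-invariant forms, so that
$d\nu(X,Y)=-\nu([X,Y])$, and are extended complex linearly. An ideal of a
unimodular Lie algebra is unimodular, and so is a quotient by a central ideal.
We use the following standard facts.

\begin{itemize}
\item[(A)] A compact group of automorphisms of a real or complex Lie algebra
preserves some Levi subalgebra \cite{Mo}.

\item[(B)] In a finite-dimensional representation of a Lie algebra $\q$, the
ideal $[\q,\rad\q]$ annihilates every irreducible subquotient
\cite[I, \S5.3]{Bou}. Hence its elements act nilpotently and are orthogonal to
$\q$ for the trace form.

\item[(C)] A unimodular metric Lie algebra with orthonormal basis $(e_i)$ and
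Killing form $B$ has scalar curvature
$-\frac14\sum_{i,j}|[e_i,e_j]|^2-\frac12\sum_iB(e_i,e_i)$ \cite[7.39]{Bes}.

\item[(D)] On a Vaisman manifold, the field $\xi$ dual to $\theta$ and the field
$\eta=-J\xi$ are commuting holomorphic Killing fields. The leaves of $\ker\theta$
are Sasaki, with contact form $\psi=\theta\circ J$ and Reeb field $\eta$, and
$\Omega=d\psi-\theta\wedge\psi$ \cite{Va}.
\end{itemize}

Let $\g$ be a Hermitian or Sasaki Lie algebra. Let $\phi$ be a linear map from
$\g$ to a commutative algebra of skew-symmetric derivations compatible with $J$,
such that $\phi([X,Y])=0$ and $\phi(\phi(X)Y)=0$. The {\em modification} of $\g$
by $\phi$ has the same metric and the same $J$, and the bracket
$$[X,Y]+\phi(X)Y-\phi(Y)X .$$
The corresponding simply connected groups are called modifications of each other.

\medskip

Now let $M_1=G/H$ be a simply connected homogeneous Sasaki manifold of a
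unimodular group, with base point $o$. We take $G$ simply connected; $H$ is
connected. Regard $\psi$ as an element of $\g^*$ and put
$$\omega=d\psi,\qquad \mk=\ker\omega=\{X\in\g\mid \psi([X,\g])=0\}.$$
The connected subgroup $K$ with Lie algebra $\mk$ is closed, being the identity
component of the stabilizer of $\psi$. The subalgebra $\h=\mk\cap\ker\psi$ is an
ideal of codimension one in $\mk$. So $K/H$ is $\R$ or $S^1$, and its right
action on $G/H$ is the Reeb flow. Thus $M_1$ is a quantization of the simply
connected homogeneous K\"ahler manifold $M_2=G/K$. This is the Boothby--Wang
fibration \cite{BW}.

Let $\p\subset\g_\C$ be the preimage of the $(-i)$-eigenspace of $J$ on
$(\g/\mk)_\C$. Since $J$ is invariant and integrable and $\omega$ has type
$(1,1)$,
\begin{equation}\label{pol}
\p\ \text{is a subalgebra},\qquad \mk_\C\subset\p,\qquad \omega(\p,\p)=0 .
\end{equation}

View $\g$ as an algebra of Killing fields on $M_1$; they commute with $\eta$. If
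$X\in\mk$, then $X-c\eta$ vanishes at $o$ for some $c\in\R$. Therefore $\ad X$ is
skew-symmetric for the Euclidean norm $(|Y_o|^2+|(\nabla Y)_o|^2)^{1/2}$ on $\g$.
So the closure $C$ of the group generated by $\exp\ad\mk$ is a compact group of
automorphisms of $\g$. It preserves $\psi$, $\mk$ and $\p$, and $\mk$ has a
$C$-invariant complement in $\g$.

\begin{Lm}
Let $\g$ be any unimodular Lie algebra and $\omega$ a closed $2$-form of rank
$2n>0$, whose kernel $\mk$ has a complement $\mm$ with $[\mk,\mm]\subset\mm$. If
$\nu\in\g_\C^*$ vanishes on $\mk$ and on $[\mk,\g]$, then
$(\omega+d\nu)^n=\omega^n$. In particular, $\omega+d\nu$ has kernel $\mk_\C$.
\end{Lm}

\begin{proof}
Put $\omega'=\omega+d\nu$. Contraction with $\mk$ annihilates $\nu$, $\omega$ and
$\omega'$, so these are forms on $\g/\mk\cong\mm$, on which $\omega^n$ is a volume
form. We have
$$\omega'^{\,n}-\omega^n=d\beta,\qquad
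\beta=\nu\wedge\sum_{j=0}^{n-1}\omega'^{\,j}\wedge\omega^{n-1-j},$$
and $\beta=i(Y)\omega^n$ for some $Y\in\mm_\C$. Thus $d\beta=\mathcal L_Y\omega^n$.
On $\mm$ this equals $-c\,\omega^n$, where $c$ is the trace of the $\mm$-block of
$\ad Y$. The $\mk$-block is zero because $[Y,\mk]\subset\mm_\C$. Hence
$c=\tr\ad Y=0$.
\end{proof}

We return to the Sasaki manifold $G/H$. The next lemma is the key step.

\begin{Lm}
Let $\s\subset\g_\C$ be a $C$-invariant semisimple subalgebra. If
$X\in\s+\mk_\C$ and $\omega(X,\s)=0$, then $X\in\mk_\C$.
\end{Lm}

\begin{proof}
Put $\q=\s+\mk_\C$. By Weyl's theorem there is a projection $P:\g_\C\to\q$
commuting with $\ad\s$. Its conjugates under $C$ are projections of the same
kind, so after averaging $P$ commutes with all of $\ad\q$. Then
$\nu=\psi\circ P-\psi$ vanishes on $\mk$ and on $[\mk,\g]$. For every $Y\in\g_\C$,
$$(\omega+d\nu)(X,Y)=-\psi(P[X,Y])=\omega(X,PY)=0 .$$
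Now apply Lemma 1.1.
\end{proof}

Let $\mr=\rad\g$, let $\ml$ be any $C$-invariant Levi subalgebra, and let
$\pi:\g\to\ml$ be the projection along $\mr$, a homomorphism. With $B$ the
Killing form of $\ml$, define $Z\in\ml$ by $\psi|_\ml=B(Z,\cdot)$.

\begin{Lm}
We have $\mk=(\mk\cap\ml)\oplus(\mk\cap\mr)$. The kernel of $\omega|_\ml$ is
$\mk\cap\ml$, and this is the centralizer of $Z$ in $\ml$.
\end{Lm}

\begin{proof}
On $\ml$ we have $\omega(X,Y)=-B([Z,X],Y)$, so the second sentence follows from
Lemma 1.2 with $\s=\ml_\C$. If $X\in\mk$, then $X'=X-\pi X$ lies in
$(\ml+\mk)\cap\mr$. Hence $[X',\ml]\subset\ml\cap\mr=0$, and Lemma 1.2 gives
$X'\in\mk$.
\end{proof}

\section{Unimodular Sasaki and Vaisman Lie algebras}

\begin{Lm}
Let $\mv$ be a solvable unimodular Lie algebra with a K\"ahler structure
$(\omega,J)$, and let $\phi(X)=\nabla_X\in\fu(\mv)$ be its Levi-Civita connection.
Then the operators $\phi(X)$ commute, and
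$$[X,Y]=\phi(X)Y-\phi(Y)X,\qquad \phi(\phi(X)Y)=0 .$$
Every derivation $\sigma$ of $\mv$ preserving $\omega$ satisfies
$[\sigma,\phi(X)]=\phi(\sigma X)=0$.
\end{Lm}

\begin{proof}
Let $\dim\mv=2k>0$ and put $\kappa(X)=\tr(J\nabla_X)$. The Ricci form is a
constant multiple of
$\tr\bigl(J([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})\bigr)=d\kappa(X,Y)$.
Lemma 1.1 with $\mk=0$ and $\nu=t\kappa$, $t\in\R$, gives
$d\kappa\wedge\omega^{k-1}=0$. So the scalar curvature is zero.

Take orthonormal bases $(b_i)$ of $\mb=[\mv,\mv]$ and $(a_i)$ of $\ma=\mb^\perp$,
and put $A_i=\ad a_i|_\mb$. The Killing form vanishes on $\mb$ by (B), and its
value on $(a_i,a_i)$ is $\tr A_i^2$. Hence (C) becomes
$$0=\sum_{i,j}|[a_i,a_j]|^2+\sum_{i,j}|[b_i,b_j]|^2+\sum_i|A_i+A_i^t|^2 .$$
Thus $\ma$ and $\mb$ are abelian and $\ad\ma$ is skew-symmetric. If $X_\ma$ is the
$\ma$-component of $X$, then $X\mapsto\ad X_\ma$ is a metric connection without
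torsion. So $\phi(X)=\ad X_\ma$, which proves the assertions about $\phi$.

Since $\mb=\phi(\mv)\mv$ is $J$-invariant, $\ma$ is also the $\omega$-orthogonal
complement of $\mb$. Therefore $\sigma$ preserves both $\mb$ and $\ma$, and
$[\sigma,\phi(X)]=\phi(\sigma X)$. This skew-symmetric operator commutes with
$\phi(X)$, so the trace of its square is
$\tr([\sigma,\phi(X)]\,\phi(\sigma X))=0$. Hence it vanishes.
\end{proof}

\begin{Th}
A unimodular Sasaki Lie algebra is $\spu(2)$, $\spl(2,\R)$, or a modification of
a Heisenberg algebra $\n$. A unimodular Vaisman Lie algebra is a modification of
$\R\times\spu(2)$, $\R\times\spl(2,\R)$ or $\R\times\n$. The same holds for the
corresponding simply connected Lie groups.
\end{Th}

\begin{proof}
Let $\g$ be Sasaki, so that $\h=0$ and $\mk=\R\eta$.

Suppose $\ml\ne0$. The centralizer of $Z$ in $\ml$ has dimension at least the
rank of $\ml_\C$. By Lemma 1.3 this rank is one and $\eta\in\ml$. Lemma 1.1 now
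applies to $\nu=\psi\circ\pi-\psi$ and shows that $d(\psi\circ\pi)$ has kernel
$\R\eta$. This kernel contains $\mr$, so $\mr=0$. Thus $\g$ is $\spu(2)$ or
$\spl(2,\R)$.

Suppose $\g$ is solvable. If a closed $1$-form $\chi$ had $\chi(\eta)=1$, then
$\nu=\chi-\psi$ would give $\omega+d\nu=0$, contrary to Lemma 1.1. So
$\eta\in[\g,\g]$. Then $\ad\eta$ is nilpotent and skew-symmetric, hence zero.
Apply Lemma 2.1 to $\mv=\g/\R\eta$, identified with $\D=\ker\psi$. For
$X,Y\in\D$ the bracket of $\g$ is
$$[X,Y]=-\omega(X,Y)\eta+\phi(X)Y-\phi(Y)X .$$
The first term defines a Heisenberg algebra $\n=\D\oplus\R\eta$. Put
$\phi(\eta)=0$ and $\phi(X)\eta=0$. The $\phi(X)$ are unitary on $\D$, so they
are derivations of $\n$, and $\g$ is the modification of $\n$ by $\phi$.

Finally let $\g$ be Vaisman. By (D), $\g_1=\ker\theta$ is a unimodular Sasaki
ideal, and $\sigma=\ad\xi$ is a skew-symmetric derivation which commutes with $J$
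and has image in $\g_1$. So $\g$ is the modification of $\R\xi\times\g_1$ by
$\theta(\cdot)\sigma$. If $\g_1$ is solvable, extend the map $\phi$ above by
$\phi(\xi)=0$ and $\phi(X)\xi=0$. The last assertion of Lemma 2.1 shows that
$\phi+\theta(\cdot)\sigma$ defines a modification of $\R\times\n$, and this
modification is $\g$.
\end{proof}

\section{A K\"ahler base which does not split}

The K\"ahler surface below is well known. It is the Siegel--Jacobi half-plane
(see \cite{Ber}, where it is noted to be non-symmetric), or the geometry $F^4$ of
\cite{Wa}.

\begin{Ex}
Let $M_2=\{(\tau,z)\in\C^2\mid \tau=x+iy,\ y>0\}$, and write $z=p\tau+q$ with
$p,q$ real. The Hermitian metric
$$g=\frac{|d\tau|^2}{y^2}+\frac{|dz-p\,d\tau|^2}{y}
   =\frac{|d\tau|^2}{y^2}+\frac{|\tau\,dp+dq|^2}{y}$$
is K\"ahler, with K\"ahler form
$$\omega=\frac{dx\wedge dy}{y^2}+dq\wedge dp=d\beta,\qquad
\beta=\frac{dx}{y}+q\,dp .$$
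The holomorphic maps
$$(\tau,z)\mapsto(\tau,z+u\tau+v),\qquad
(\tau,z)\mapsto\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Bigr),$$
with real coefficients and $ad-bc=1$, act on $(p,q)$ by area-preserving affine
maps. So they preserve $\omega$. They generate a transitive group
$G_2=\R^2\rtimes SL(2,\R)$, which is perfect and hence unimodular.

The manifold $M_1=M_2\times\R$ with $\psi=ds+\beta$ is a quantization of $M_2$.
For $f\in G_2$ write $f^*\beta-\beta=dh$. Then $(m,s)\mapsto(f(m),s-h(m))$ is an
automorphism of $M_1$. These lifts form a central extension of $G_2$ by $\R$,
which is unimodular and transitive. So $M=\R\times M_1$ satisfies the hypotheses
of Theorem 4.1. Its base $M_2$ is determined by the Hermitian structure of $M$,
being the quotient by the flows of $\xi$ and $J\xi$.

\medskip
{\em No connected reductive Lie group acts transitively on $M_2$ by holomorphic
isometries. In particular, $M_2$ is not a K\"ahler product of some $\C^k$ with a
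homogeneous K\"ahler manifold of a semisimple group.}
\medskip

Suppose that $G'$ is such a group; we may assume that it acts effectively. The
volume density in the coordinates $(\tau,z)$ is $y^{-3}$, so the Ricci form is
$-\frac32y^{-2}dx\wedge dy$. Therefore $G'$ permutes the fibers of
$(\tau,z)\mapsto\tau$ and acts isometrically and transitively on the hyperbolic
plane.

No geodesic of $M_2$ lies in a fiber. Indeed, a nonzero vector tangent to a fiber
extends to a Killing field $Y=u\,\partial_p+v\,\partial_q$. The function
$|Y|^2=|u\tau+v|^2/y$ depends only on $\tau$ and has no critical point. So
$\nabla_YY=-\frac12\operatorname{grad}|Y|^2$ is nonzero and normal to the fiber.

A central element of $\g'$ is a Killing field of constant length, so its integral
curves are geodesics. It projects to a Killing field of constant length on the
hyperbolic plane, which must vanish. It is thus tangent to the fibers, and hence
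zero. So $G'$ is semisimple. The identity component of the kernel of
$G'\to PSL(2,\R)$ is then semisimple and acts on each fiber by motions of a
Euclidean plane, so it is trivial. This gives $\dim G'\le3<\dim M_2$, a
contradiction.
\end{Ex}

\section{Homogeneous Sasaki and Vaisman manifolds}

We keep the notation of Section 1 for $M_1=G/H$ and $M_2=G/K$.

\begin{Ps}
The $C$-invariant Levi subalgebra $\ml$ can be chosen so that the images of $\mr$
and $\ml$ in $\g/\mk$ are $J$-invariant and are orthogonal complements of each
other.
\end{Ps}

\begin{proof}
By (A), $\p$ has a $C$-invariant Levi subalgebra. It is isotropic by \eqref{pol},
so it lies in $\mk_\C$ by Lemma 1.2. Hence
$$\p=\mk_\C+\rad\p .$$
Start with any $C$-invariant $\ml$, and consider the real $2$-form
$$\alpha(X,Y)=\omega(\pi X,\pi Y)=-B(\pi Z,\pi[X,Y])$$
on $\g$. By Lemma 1.3 its kernel is $\mr+\mk$, and $Z\in\mk\subset\p$. The form
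$B(\pi\,\cdot,\pi\,\cdot)$ is the trace form of the representation $\ad\circ\pi$,
so (B) applied to $\p$ gives $\alpha(\p,\rad\p)=0$. Therefore $\alpha(\p,\p)=0$.
This says that $\alpha$ has type $(1,1)$ on $\g/\mk$, and so its kernel
$(\mr+\mk)/\mk$ is $J$-invariant.

In particular, $\omega$ is nondegenerate on $(\mr+\mk)/\mk$. The stabilizer
$\mr^\perp=\{X\mid\psi([X,\mr])=0\}$ of $\psi|_\mr$ is thus a $C$-invariant
subalgebra with $\mr^\perp+\mr=\g$. A $C$-invariant Levi subalgebra of
$\mr^\perp$ is a Levi subalgebra of $\g$, and we take it as $\ml$. Its image in
$\g/\mk$ is the $\omega$-orthogonal complement of a complex subspace, which is
complex and is also the metric complement.
\end{proof}

\begin{Th}
Let $M$ be a simply connected homogeneous Vaisman manifold of a unimodular Lie
group.
\begin{enumerate}
\item[\rm(1)] $M$ is holomorphically isometric to $\R\times M_1$ with its
canonical structure, where $M_1$ is a simply connected homogeneous Sasaki
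manifold of a unimodular Lie group.
\item[\rm(2)] Every such $M_1$ is a quantization of a simply connected homogeneous
K\"ahler manifold $M_2=(V\rtimes L)/U$ of reductive type.
\item[\rm(3)] $M\to M_2$ is a holomorphic principal bundle with fiber $\C$ or
$\C^*$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) Write $\theta=dt$. The flow of the complete parallel unit field $\xi$ gives an
isometry $M\cong\R\times M_1$, where $M_1=t^{-1}(0)$. By (D), $M_1$ is Sasaki and
the structure of $M$ is the canonical one. In the Lie algebra of the given group,
$\ker\theta$ is an ideal and so is unimodular. Its connected subgroup is
transitive on $M_1$. It commutes with the flow of $\xi$, so it acts on $M_1$ with
discrete kernel.

\smallskip

(2) We saw in Section 1 that $M_1=G/H$ is a quantization of $M_2=G/K$. Choose
$\ml$ as in Proposition 4.1 and put $\fu=\mk\cap\ml$.

We first discard the isotropy contained in the radical. Let $\z\subset\mk\cap\mr$
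be the center of $\g$. If $X\in\mk\cap([\g,\mr]+\z)$, then $\ad X$ is
skew-symmetric and, by (B), nilpotent; so $X\in\z$. Hence there is a subspace
$\mr'\supset[\g,\mr]+\z$ with
$$\mr'+(\mk\cap\mr)=\mr,\qquad \mr'\cap\mk=\z .$$
It is an ideal of $\g$, so $\mv=\mr'/\z$ is solvable and unimodular. Since
$\mv\cong(\mr+\mk)/\mk$, it inherits $\omega$ and $J$ by Proposition 4.1. The
$(-i)$-eigenspace of $J$ is the subalgebra $W=(\p\cap\mr'_\C)/\z_\C$, so $\mv$ is
K\"ahler. The simply connected group $G'$ with Lie algebra
$\mv\rtimes\ml=(\mr'+\ml)/\z$ acts transitively on $M_2$, with isotropy algebra
$\fu$ by Lemma 1.3.

Next we build a model for $M_2$. Let $(V,\omega_V,J_V)$ be the Hermitian vector
space underlying $\mv$. Let $L$ be the simply connected group of $\ml$ and $U$ the
identity component of the centralizer of $Z$. Then $\omega|_\ml$ and
$\p\cap\ml_\C$ define a K\"ahler structure $(\omega_3,J_3)$ on the simply
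connected manifold $M_3=L/U$. The algebra $\ml$ acts on $\mv$ by derivations,
which preserve $\omega_V$ because $\psi([\ml,\mr])=0$. The group $U$ also
preserves $J_V$. On $V\times M_3$ define
\begin{equation}\label{model}
\omega=\omega_V+\omega_3,\qquad J_{(v,x)}=J_x\oplus J_3,\qquad
J_x=l\,J_V\,l^{-1}\quad\text{for } x=lU .
\end{equation}
This structure is invariant under the translations of $V$ and the diagonal action
of $L$. By Lemma 2.1 the operators $\phi(X)$ are skew-Hermitian and commute with
$\ml$. So it is also invariant under $\exp\phi(\mv)$, acting on $V$ alone.

The identities of Lemma 2.1 say that $\mv\rtimes\ml$ is the modification of
$V\rtimes\ml$ by $\phi$, extended by zero on $\ml$. Explicitly,
$$\mv\rtimes\ml\longrightarrow V\rtimes(\phi(\mv)\times\ml),\qquad
(X,\sigma)\longmapsto(X,\phi(X),\sigma),$$
is a homomorphism. Thus $G'$ acts on $V\times M_3$ preserving \eqref{model}. The
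orbit of $(0,eU)$ is open. It is complete, being a homogeneous Riemannian
manifold, so it is all of $V\times M_3$. The isotropy algebra is $\fu$, and by
Proposition 4.1 the tensors induced on $V\oplus\ml/\fu$ are those of $M_2$. Both
spaces are simply connected, so both are the quotient of $G'$ by the connected
subgroup with Lie algebra $\fu$. Hence $M_2$ is holomorphically isometric to the
model \eqref{model}. On the model, $V\rtimes L$ acts transitively with isotropy
$U$, and the orbits $V\times\{eU\}$ and $\{0\}\times M_3$ are complex.

\smallskip

(3) The holomorphic fields $\eta$ and $\xi=J\eta$ generate a free and proper
holomorphic action of $K/H\times\R$, which is $\C$ or $\C^*$. The quotient map
$M\to M_2$ is a holomorphic submersion, so it has local holomorphic sections.
\end{proof}

It remains to compare $M_2$ with the product of $V$ and $M_3$. For this supplement
only, we use Borel's description of the semisimple case \cite{Bo}: $M_3$ is the
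K\"ahler product of the orbits of the simple factors of $L$; a compact factor
gives a flag manifold; and a noncompact factor gives a holomorphic bundle over a
bounded symmetric domain with a flag manifold as fiber. Here a point counts as a
flag manifold. The trivialization used below is the one familiar from families of
abelian varieties over symmetric domains (cf.\ \cite{Sa}).

\begin{Th}
Let $M_1$ and $M_2$ be as in Theorem 4.1, with $M_3=L/U$ and $\dim V=2k$.
\begin{enumerate}
\item[\rm(1)] $M_2$ is biholomorphic to $\C^k\times M_3$.
\item[\rm(2)] The decomposition \eqref{model} is a K\"ahler product if and only if
the noncompact simple factors of $L$ act trivially on $V$. In that case the
reductive group $\C^k\times L$ acts transitively on $M_2$.
\item[\rm(3)] The fiber of $M_1\to M_2$ is $\R$ if $M_3$ is a bounded symmetric
domain or a point, and is $S^1$ otherwise.
\end{enumerate}
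\end{Th}

\begin{proof}
(1) The $(-i)$-eigenspace of $J_x$ is $W_x=lW$, where $x=lU$. It depends
holomorphically on $x$, because $\p\cap\ml_\C$ preserves $W$. The Hermitian form
$i\,\omega_V(w,\bar w)$ is $L$-invariant, and is definite of opposite signs on $W$
and $\overline W$. Hence $V_\C=\overline W\oplus W_x$ for all $x$. The projection
$P_x$ onto $\overline W$ along $W_x$ is holomorphic in $x$, and it restricts to a
complex linear isomorphism $(V,J_x)\to\overline W$. So $(v,x)\mapsto(P_xv,x)$ is a
biholomorphism onto $\overline W\times M_3$.

(2) The decomposition is a K\"ahler product exactly when $J_x$ is constant, that
is, when $L$ acts unitarily on $V$. A noncompact simple factor acts unitarily only
if it acts trivially. A compact factor always acts unitarily, since the
holomorphic map $x\mapsto P_x$ is constant on its orbit through $eU$.

(3) If $M_3$ is a bounded symmetric domain or a point, then $M_2$ is contractible
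and the bundle is trivial. As $M_1$ is simply connected, the fiber is $\R$.
Otherwise $M_2$ contains a flag manifold of positive dimension, so $\omega$ is not
exact. The fiber cannot then be $\R$, because a principal $\R$-bundle has a
section, and this would pull $\psi$ back to a primitive of $\omega$.
\end{proof}

\end{document}
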